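\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{RPL}{Relation to previous literature}
\newtheorem*{OTP}{Organization of this paper}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tg}{\tilde g}
\newcommand{\tF}{\tilde F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ricci-mean curvature flows near singularities]{Ricci-mean curvature flows near singularities of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

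\begin{abstract}
Yamamoto showed that a type I mean curvature flow moving along a self-similarly shrinking Ricci flow subconverges, after rescaling, to a self-shrinker. We remove the type I assumption and allow Ricci flows that are not self-similar. For every closed Ricci flow of dimension at most three, and in all dimensions at compact and at cylindrical singularities, every blow-up of the mean curvature flow at the parabolic scale is an integral varifold self-shrinker in a gradient shrinking Ricci soliton. Under a local type I bound the convergence is smooth. For an arbitrary closed type I Ricci flow we obtain self-shrinkers along a set of scales of density one.
\end{abstract}

\keywords{mean curvature flow, Ricci flow, self-shrinker, tangent flow}
\subjclass[2020]{53E10, 53E20}
\maketitle

\section{Introduction}\label{intro}
Let $N$ be a connected manifold of dimension $n\ge2$ and $M$ a closed manifold of dimension $m\ge1$. A \emph{Ricci-mean curvature flow} on $[0,T)$, $T<\infty$, consists of smooth families of metrics $g_t$ on $N$ and immersions $F_t:M\to N$ with
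\[\partial_tg_t=-2\Ric(g_t),\qquad \partial_tF_t=H(F_t),\]
the mean curvature vector being taken with respect to $g_t$. We study its behavior as $t\to T$.

A \emph{shrinking soliton} is a complete $(N,\bar g,\bar f)$ with $\Ric+\Hess\bar f=\bar g/2$, and a \emph{self-shrinker} in it is an immersion with $H=-\nabla\bar f^\perp$. If $\Phi_t$ is the flow of $\nabla\bar f/(T-t)$, then $g_t=(T-t)\Phi_t^*\bar g$ is a Ricci flow. Extending Huisken's theorem \cite{Hu} for $\mathbb R^n$, Yamamoto proved the following.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{Y}}]\label{yam}
Let $g_t=(T-t)\Phi_t^*\bar g$, where $(N,\bar g)$ has an isometric embedding in a Euclidean space whose second fundamental form is bounded together with each of its derivatives. Suppose that
\begin{equation}\label{typeI}
\sup_{M\times[0,T)}\sqrt{T-t}\,|A(F_t)|<\infty .
\end{equation}
If $N$ is noncompact, suppose also that for some $p_0$ the reduced distances based at $(F_t(p_0),t)$ converge to the soliton potential as $t\to T$. Then for any $t_j\to T$ the immersions $\Phi_{t_j}\circ F_{t_j}$, pointed at $p_0$ (at arbitrary points if $N$ is compact), subconverge smoothly to a complete self-shrinker.
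\end{theorem}

A singularity of the Ricci flow is in general only asymptotically self-similar. Then the monotonicity formula behind Theorem~\ref{yam} has an error term without a sign, and the ambient curvature need not obey a type I bound. In this paper we treat such Ricci flows, and we do not assume \eqref{typeI}. The setting is as follows. Put
\[s=-\log(T-t),\qquad \tg_s=g_t/(T-t),\qquad \tF_s=F_t .\]
From now on, metric quantities refer to $\tg_s$ unless we say otherwise. A \emph{background} is a Ricci flow together with a potential $f_s$ of one of two kinds.
\begin{itemize}
\item \emph{Soliton background}: $\tg_s=\Phi_t^*\bar g$ and $f_s=\Phi_t^*\bar f$ for a shrinking soliton.
\item \emph{Closed background}: $g_t$ is any Ricci flow on a closed manifold, and $\rho=(4\pi(T-t))^{-n/2}e^{-f_s}$ is a smooth limit on $N\times[0,T)$ of conjugate heat kernels based at points $(x_i,t_i)$ with $t_i\to T$.
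\end{itemize}
Every sequence $(x_i,t_i)$ with $t_i\to T$ has a subsequence defining such a $\rho$. The choice of $\rho$ is the choice of the center of the blow-up. Let $z_s$ be a minimum point of $f_s$, and let
\[E=\Ric+\Hess f-\tfrac12\tg .\]
In a closed background, $d\nu_s=(4\pi)^{-n/2}e^{-f}d\mathrm{vol}$ is a probability measure, and Perelman's entropy \cite{P} satisfies
\begin{equation}\label{entropy}
W(s):=\int_N(R+|\nabla f|^2+f-n)\,d\nu_s\le0,\qquad W'=2\int_N|E|^2d\nu_s .
\end{equation}
Thus $W_\infty=\lim_{s\to\infty} W(s)$ exists.

\begin{definition}
The background \emph{converges along} $s_j\to\infty$ to a shrinking soliton $(N_\infty,g_\infty,f_\infty)$ if there are an exhaustion $U_j\ni z_\infty$ of $N_\infty$ and open embeddings $\Psi_j:U_j\to N$ with $\Psi_j(z_\infty)=z_{s_j}$ and $\Psi_j^*(\tg_{s_j},f_{s_j})\to(g_\infty,f_\infty)$ in $C^\infty_{\rm loc}$. We then write $\hat F_j=\Psi_j^{-1}\circ\tF_{s_j}$ where this is defined, and $V_j$ for its varifold. In a soliton background we take $\Psi_j=\Phi_{t_j}^{-1}$.

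An $m$-varifold $V$ in $N_\infty$ is a \emph{weak self-shrinker} if $\delta V(X)=\int\langle X,\nabla f_\infty^\perp\rangle\,dV$ for all compactly supported vector fields $X$.
\end{definition}

We consider two conditions on a closed background, and two on $F$.
\begin{enumerate}
\item[(S)] There is $\Lambda$ such that every sequence $s_j\to\infty$ has a subsequence along which the background converges to a shrinking soliton with $|\Rm|\le\Lambda$.
\item[(W)] $W_\infty-W(s)=O(s^{-a})$ for some $a>1$.
\item[(A)] For every $r$, $\limsup_{s\to\infty}\sup_{\{f_s\circ\tF_s\le r\}}|A(\tF_s)|<\infty$.
\item[(B)] $\liminf_{s\to\infty}\min_M f_s\circ\tF_s<\infty$.
\end{enumerate}
Condition (S) says that the tangent flows in the sense of Bamler \cite{B2} are smooth with a common curvature bound. It allows type II singularities. Condition (A) is a local form of \eqref{typeI}, and (B) says that $F$ reaches the center of the blow-up. Our main results are the following.

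\begin{theorem}\label{main}
Let $F$ be any Ricci-mean curvature flow in a closed background satisfying {\rm(S)} and {\rm(W)}. There is $\Theta\in[0,\infty)$, positive if and only if {\rm(B)} holds, with the following property. Every sequence $s_j\to\infty$ has a subsequence along which the background converges and:
\begin{enumerate}
\item The area measures $\|V_j\|$ converge to $\|V\|$ for an integral weak self-shrinker $V$, and the images of $\hat F_j$ converge locally in the Hausdorff sense to the support of $\|V\|$.
\item $\int e^{-f_\infty}d\|V\|=\Theta$.
\item If {\rm(A)} holds and $p_j\in M$ are points with $f_{s_j}(\tF_{s_j}(p_j))$ bounded, then the immersions $\hat F_j$, pointed at $p_j$, subconverge smoothly to a complete, properly immersed self-shrinker.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold in every closed background of dimension $n\le3$. In any dimension, they hold if one tangent flow at $\rho$ is $\mathbb R^n$, a smooth compact soliton, a round cylinder $\mathbb R^k\times S^{n-k}$, or a smooth quotient of such a cylinder.
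\end{corollary}

Thus in dimension three no curvature assumption is needed on either flow. Without (W) we still control most scales.

\begin{theorem}\label{density}
Let $F$ be a Ricci-mean curvature flow satisfying {\rm(B)} in a closed background satisfying {\rm(S)}, for instance any type I closed background. There is a set $G\subset\mathbb R$ with $|G\cap[0,S]|/S\to1$ as $S\to\infty$ such that every sequence $s_j\to\infty$ in $G$ has a subsequence along which the background converges and:
\begin{enumerate}
\item For some constants $c_j$ with $\inf c_j>0$, the varifolds $c_j^{-1}V_j$ converge to a weak self-shrinker $V$ with $\int e^{-f_\infty}d\|V\|=1$.
\item If {\rm(A)} holds, there are $p_j\in M$ such that the immersions $\hat F_j$, pointed at $p_j$, converge smoothly to a complete self-shrinker.
\item If $g_t$ is of type I, $F_0$ is an embedded hypersurface and \eqref{typeI} holds, then the images of $\hat F_j$ converge smoothly, with multiplicity one, to a nonempty properly embedded self-shrinker.
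\end{enumerate}
\end{theorem}

\begin{theorem}\label{soliton}
In every soliton background, with no assumption on its curvature, conclusions {\rm(1)} and {\rm(3)} of Theorem~\ref{main} hold for every Ricci-mean curvature flow.
\end{theorem}

\begin{remark}
Theorem~\ref{soliton} contains Theorem~\ref{yam}. Indeed, Yamamoto bounds the reduced length of the curve $t\mapsto F_t(p_0)$ and deduces that $f_s(\tF_s(p_0))$ is bounded. The same curve shows that (B) is no restriction when both flows are of type I. Take $x_i=F_{t_i}(p_0)$ and use that the potential of a conjugate heat kernel is at most the reduced distance \cite[Corollary 9.5]{P}.
\end{remark}

\begin{remark}
Theorem~\ref{density} applies to all finite time singularities on compact K\"ahler surfaces, as they are of type I \cite{CCHZ}. It also applies if one tangent flow is smooth and asymptotically conical, or is the product of a closed positive Einstein manifold and $\mathbb R^k$, because the uniqueness theorems of \cite{LYZ,Li} give (S). We do not know whether (S) implies (W), or whether the $c_j$ are always bounded. We do not claim that $V$ is independent of the sequence.
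\end{remark}

\begin{RPL}
Monotonicity formulas along a Ricci flow are due to Lott \cite{Lo} and Magni, Mantegazza and Tsatis \cite{MMT}. The latter computed the error term in a general background and related its sign to Harnack inequalities. Theorem~\ref{yam} has been carried over to the extended Ricci flow \cite{GHY} and the Ricci--Bourguignon flow \cite{GHL}, again for self-similar backgrounds and type I mean curvature flows. In $\mathbb R^n$, weak blow-ups without a type I bound were constructed by Ilmanen \cite{I} and White \cite{Wh}, and Appendix~\ref{conv} adapts their argument. Theorem~\ref{soliton} needs nothing more.

The new points are the control of the error term and of the area in a background that is not self-similar. The test function in Lemma~\ref{area} is modeled on those of Brakke and Ecker (see \cite{E}). Section~\ref{ambient} follows the extension and improvement scheme of \cite{CIM}. For cylindrical singularities, estimates for $E$ on regions of logarithmic size were obtained by Fang and Li \cite{FL}; here they are derived from (S) and (W) for an arbitrary model. Corollary~\ref{cor} rests on the \L ojasiewicz inequalities of Sun and Wang \cite{SW} and of Fang and Li \cite{FL}.
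\end{RPL}

\begin{OTP}
Section~\ref{pf} deduces the theorems from results proved later. Section~\ref{mono} gives a localized monotonicity formula, and Section~\ref{ambient} gives the ambient estimates it requires. Appendix~\ref{decay} verifies (S) and (W) and proves Corollary~\ref{cor}. Appendix~\ref{point} contains a pointwise estimate for $E$, and Appendix~\ref{conv} treats convergence of submanifolds.
\end{OTP}

\section{Proofs of main theorems}\label{pf}
Let $\mu_s$ be the measure of $\tF_s^*\tg_s$. We regard functions on $N$ as functions on $M$ through $\tF_s$, and put
\[\phi=H+\nabla f^\perp,\qquad v(r,s)=\mu_s(\{f\le r\}).\]
Constants $C$ may depend on the flows, but not on $s$. There are two key ingredients.

(i) Under (S), Section~\ref{mono} provides a level $\ell(s)\to\infty$ and a cutoff $0\le\zeta\le1$, equal to $1$ on $\{f\le\ell-2\}$, such that
\begin{equation}\label{ZDY}
\begin{gathered}
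Z(s)=\int_M\zeta^2e^{-f}d\mu_s,\qquad D(s)=\int_M\zeta^2|\phi|^2e^{-f}d\mu_s,\\
Y(s)=\max_{s_0\le\sigma\le s}e^{\sigma-s}Z(\sigma)
\end{gathered}
\end{equation}
satisfy, for all $s$ larger than some $s_1$,
\begin{gather}
Z'\le-\tfrac12D+\eps(s)Y,\label{almost}\\
0\le Z-\int_{\{f\le r\}}e^{-f}d\mu_s\le Ce^{-r/2}Y\qquad(0\le r\le\ell-2).\label{tail}
\end{gather}
Here $0\le\eps(s)\to0$, and $\eps$ is integrable under (W) (Proposition~\ref{monoprop}).

(ii) If for every $r$
\begin{equation}\label{finite}
\limsup_{s\to\infty}v(r,s)<\infty,\qquad\int^\infty\!\!\int_{\{f\le r\}}|\phi|^2d\mu_s\,ds<\infty,
\end{equation}
then conclusions (1) and (3) of Theorem~\ref{main} hold (Proposition~\ref{compact}).

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z^*(s)=\max_{[s_0,s]}Z$, so that $Y\le Z^*$. By \eqref{almost},
\[Z^*(s)\le Z^*(s_1)+\int_{s_1}^s\eps Z^*d\sigma .\]
Gronwall's inequality shows that $Z$ and $Y$ are bounded. Hence $Z+C\int_s^\infty\eps$ is nonincreasing, $\Theta=\lim Z$ exists, and $\int^\infty D<\infty$. This gives \eqref{finite}, and so (1) and (3). Letting $j\to\infty$ and then $r\to\infty$ in \eqref{tail} gives (2).

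If (B) fails, then $V=0$. If (B) holds, then $\min_Mf$ is bounded by Lemma~\ref{barrier}, and $V\neq0$ by the Hausdorff convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
First, $\liminf Y>0$. Otherwise $Y(s_j)\to0$ for some $s_j\to\infty$ along which the background converges. Then $v(r,\cdot)\to0$ uniformly on $[s_j-1,s_j]$ for every $r$. Lemma~\ref{clear} gives $\min_Mf_{s_j}\to\infty$, which contradicts (B) and Lemma~\ref{barrier}. So we may assume $Y\ge c>0$ on $[s_1,\infty)$.

Put $q=D/(2Z)$ where $Y=Z$, and $q=1$ where $Y>Z$. The function $Y$ is locally Lipschitz. It satisfies $Y'=-Y$ on $\{Y>Z\}$ and $Y'=Z'$ almost everywhere on $\{Y=Z\}$. By \eqref{almost}, $(\log Y)'\le\eps-q$ almost everywhere, so $\int_{s_1}^Sq=o(S)$. Choose a positive nonincreasing $\vartheta(S)\to0$ with $\int_{s_1}^Sq\le\vartheta(S)^2S$, and let
\[G=\{s\ge s_1: q(s)\le\vartheta(s)\}.\]
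Then $|[s_1,S]\setminus G|\le\vartheta(S)S$, so $G$ has density one.

Let $s_j\to\infty$ in $G$ and $c_j=Z(s_j)$. For large $j$ we have $q(s_j)<1$, so
\[c_j=Y(s_j)\ge c,\qquad D(s_j)=o(c_j),\qquad v(r,s_j)\le e^rc_j .\]
Lemma~\ref{slice} and \eqref{tail} give (1). Since $f\ge-C$, \eqref{tail} also gives a fixed $r$ with
\begin{equation}\label{core}
c_j\le Cv(r,s_j).
\end{equation}

Assume (A) and fix $\varrho>0$. At time $s_j$, the intrinsic balls $B^M(p,2\varrho)$ with $f(p)\le r$ lie in a fixed sublevel set of $f$, where the curvature of $M$ is bounded. So the $\varrho$-balls meeting $\{f\le r\}$ have bounded volume. By Fubini's theorem and \eqref{core},
\[\frac1{v(r,s_j)}\int_{\{f\le r\}}\Bigl(\int_{B^M(p,\varrho)}|\phi|^2d\mu_{s_j}\Bigr)d\mu_{s_j}(p)\le C_\varrho\frac{D(s_j)}{c_j}\to0 .\]
Hence there are $\varrho_j\to\infty$ and $p_j\in\{f\le r\}$ with $\int_{B^M(p_j,\varrho_j)}|\phi|^2\to0$. The smooth limit at $p_j$ given by Lemma~\ref{smooth} has $\phi=0$. This proves (2).

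In case (3), $|\Rm|$ and $|A|$ are uniformly bounded, and the injectivity radius of $\tg_s$ is bounded below by noncollapsing. Let $d_M$ and $d_N$ be the intrinsic and extrinsic distances on $M$. There is $\eps_0>0$, smaller than the injectivity radius, such that $d_N\ge d_M/2$ whenever $d_M\le\eps_0$. Choose $0<c'<\eps_0/2$ such that initially
\begin{equation}\label{sep}
d_M\ge\eps_0\quad\Longrightarrow\quad d_N>c'.
\end{equation}
The usual avoidance computation shows that \eqref{sep} persists. Indeed, at a first time when it fails, let $(p,p')$ minimize $d_N$ subject to $d_M\ge\eps_0$. At this pair $d_M>\eps_0$, $d_N=c'$ and $\partial_sd_N\le0$. The minimizing geodesic $\gamma$ from $p$ to $p'$ is normal to the hypersurface at both ends. Summing its second variations along parallel normal fields gives
\[\langle H(p'),\dot\gamma\rangle-\langle H(p),\dot\gamma\rangle\ge\int_\gamma\Ric(\dot\gamma,\dot\gamma).\]
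As $\partial_s\tg=\tg-2\Ric$, we obtain $\partial_sd_N\ge c'/2$, a contradiction.

By \eqref{sep}, the part of the hypersurface in any ball of radius $c'/2$ lies in one intrinsic $\eps_0$-ball. For small $\eps_0$ this is a single graph, with uniform estimates by Lemma~\ref{smooth}. So the hypersurfaces subconverge smoothly, with multiplicity one, to a properly embedded one, which is nonempty by \eqref{core}. Also $v(r,s_j)$ is bounded. Hence $c_j$ is bounded, $D(s_j)\to0$, and the limit is a self-shrinker.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soliton}]
Here $E=0$, so \eqref{weighted} with $\chi=1$ reads $\frac d{ds}\int e^{-f}d\mu_s=-\int|\phi|^2e^{-f}d\mu_s$. This implies \eqref{finite}.
\end{proof}

\section{Monotonicity formulas}\label{mono}
In either kind of background, the Ricci flow and the conjugate heat equation take the form
\begin{equation}\label{evol}
\partial_s\tg=2\Hess f-2E,\qquad\partial_sf=|\nabla f|^2-\tr E .
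\end{equation}
We write $\tr^\top$ and $\tr^\perp$ for the traces over the tangent and normal spaces of $M$. The following formulas are known; compare \cite{MMT} and \cite[Proposition 3.2]{Y}.

\begin{lemma}
For a time-dependent $C^2$ function $\chi$ on $N$,
\begin{equation}\label{plain}
\frac d{ds}\int\chi\,d\mu_s=\int\Bigl(\partial_s\chi-\tr^\top\Hess\chi+\chi\bigl(\tfrac m2-\tr^\top\Ric-|H|^2\bigr)\Bigr)d\mu_s
\end{equation}
and
\begin{multline}\label{weighted}
\frac d{ds}\int\chi e^{-f}d\mu_s\\
=\int\Bigl(\partial_s\chi-\langle\nabla\chi,\nabla f\rangle+\langle\nabla\chi,\phi\rangle-\chi|\phi|^2+\chi\tr^\perp E\Bigr)e^{-f}d\mu_s .
\end{multline}
\end{lemma}
\begin{proof}
We have $\partial_sd\mu_s=(\frac m2-\tr^\top\Ric-|H|^2)d\mu_s$ and $\int\dv_MX=-\int\langle X,H\rangle$. Taking $X=\nabla\chi$ gives \eqref{plain}. By \eqref{evol}, the left side of \eqref{weighted} is the integral of $e^{-f}$ times
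\[\partial_s\chi+\langle\nabla\chi,H\rangle+\chi\bigl(\tr^\top\Hess f+\tr^\perp E-|\nabla f|^2-\langle\nabla f,H\rangle-|H|^2\bigr).\]
Taking $X=\chi e^{-f}\nabla f$, we may replace $\chi\tr^\top\Hess f$ in this expression by $\chi|\nabla f^\top|^2-\chi\langle\nabla f,H\rangle-\langle\nabla\chi,\nabla f^\top\rangle$. This gives \eqref{weighted}.
\end{proof}

In the rest of this section the background is closed and satisfies (S). Let $\ell$ and $\omega$ be as in Proposition~\ref{level}. By that proposition and \eqref{evol}, there are $K\ge1$ and $s_0$ such that $\ell(s_0)\ge K+3$ and
\begin{equation}\label{super}
\partial_sf-\tr^\top\Hess f\ge f-K\qquad\text{on }\{f\le\ell(s)\},\quad s\ge s_0 .
\end{equation}

\begin{lemma}\label{barrier}
Either $\min_Mf\le K$ for all $s\ge s_0$, or $\min_Mf\to\infty$.
\end{lemma}
\begin{proof}
The left side of \eqref{super} equals $(\partial_s-\Delta_M)(f_s\circ\tF_s)$. So $u=\min_Mf$ satisfies $u'\ge u-K$ almost everywhere on $\{u\le\ell\}$. Once $u>K$, the function $\min\{u,\ell\}$ is therefore nondecreasing and unbounded.
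\end{proof}

The next lemma bounds the area far from the center by the area near the center at an earlier time. It uses no information outside $\{f\le\ell\}$.

\begin{lemma}\label{area}
There is $\alpha$ such that $v(r,s)\le Cr^\alpha Y(s)$ for all large $s$ and all $r\in[K,\ell(s)-1]$.
\end{lemma}
\begin{proof}
Let $L=\log(r+1-K)$. Since $\ell'\le1$, we have $s-L\ge s_0$ for large $s$. For $\sigma\in[s-L,s]$ put
\[h=e^{s-L-\sigma}(f_\sigma-K),\qquad\chi=(1-h)_+^3 .\]
The function $e^{-\sigma}(\ell(\sigma)-K)$ is nonincreasing. So on the support of $\chi$ we have $f_\sigma\le K+e^{\sigma-s}(\ell(s)-K)\le\ell(\sigma)$. There \eqref{super} gives $(\partial_\sigma-\tr^\top\Hess)h\ge0$. As $\chi$ is a convex nonincreasing function of $h$, it follows that $(\partial_\sigma-\tr^\top\Hess)\chi\le0$. The Ricci curvature is bounded on the support, so \eqref{plain} gives
\[\int\chi\,d\mu_s\le e^{CL}\int\chi\,d\mu_{s-L}.\]
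At time $s-L$, $\chi$ is bounded and supported in $\{f\le K+1\}$, where $\zeta=1$. So the last integral is at most $CZ(s-L)\le Ce^LY(s)$. At time $s$, $\chi\ge e^{-3L}$ on $\{f\le r\}$. Since $e^L\le r$, the lemma follows.
\end{proof}

\begin{proposition}\label{monoprop}
Let $\zeta=\xi(f-\ell)$, where $\xi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then the quantities \eqref{ZDY} satisfy \eqref{almost} and \eqref{tail} for large $s$, with
\[\eps=C\bigl(\omega+\ell^{\alpha+1}e^{-\ell}\bigr).\]
This function tends to $0$, and it is integrable under {\rm(W)}.
\end{proposition}
\begin{proof}
Summing Lemma~\ref{area} over the shells $\{r+i<f\le r+i+1\}\cap\{f\le\ell-1\}$ gives \eqref{tail}. In the same way, $\int\zeta^2e^{-f/2}d\mu_s\le CY$.

Apply \eqref{weighted} with $\chi=\zeta^2$. Since $|E|\le\omega e^{f/2}$, the last term contributes at most $C\omega Y$. By \eqref{evol},
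\[\partial_s\chi-\langle\nabla\chi,\nabla f\rangle=-2\zeta\xi'\cdot(\tr E+\ell'),\qquad\langle\nabla\chi,\phi\rangle\le\tfrac12\zeta^2|\phi|^2+2(\xi')^2|\nabla f|^2 .\]
The terms containing $\xi'$ are at most $C\ell$ and are supported in $\{\ell-2\le f\le\ell-1\}$. By Lemma~\ref{area} they contribute at most $C\ell^{\alpha+1}e^{-\ell}Y$. This proves \eqref{almost}. Under (W), $\omega$ is integrable and $e^{-\ell}=s^{-\gamma}$ with $\gamma>1$.
\end{proof}

\section{Ricci flows near gradient shrinking Ricci solitons}\label{ambient}
In this section the background is closed and satisfies (S). Write $d_s(x)=\dist_{\tg_s}(z_s,x)$. By \cite{P}, $g_t$ is $\kappa$-noncollapsed at scales at most $1$ for some $\kappa>0$. Bamler's Gaussian upper bound \cite[Theorem 7.2]{B1} passes to the limit $\rho$, and gives $f_s\ge\frac19\dist^2(z'_s,\cdot)-C$ for some point $z'_s$. Also $\min f_s\le C$, because $W\le0$ and $R\ge-C$. Therefore
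\begin{equation}\label{gauss}
f_s\ge\tfrac1{10}d_s^2-C,\qquad f_s(z_s)\le C .
\end{equation}
By (S) and \eqref{gauss}, on each fixed sublevel set $\{f_s\le r\}$ all derivatives of $\Rm$ and $f$ stay bounded as $s\to\infty$, and $E$ tends to $0$ with all its derivatives.

\begin{proposition}\label{level}
There is a smooth function $\ell(s)\to\infty$ with $0\le\ell'\le1$ such that, for large $s$,
\begin{equation}\label{bounds}
|\Rm|+|\Hess f|+|E|+\bigl||\nabla f|^2-f\bigr|\le C\qquad\text{on }\{f_s\le\ell(s)\},
\end{equation}
and $\omega(s):=\sup_{\{f_s\le\ell(s)\}}|E|e^{-f/2}\to0$. Under {\rm(W)} we can take $\ell=\gamma\log s$ with $\gamma>1$, in such a way that $\omega$ is integrable.
\end{proposition}

Put $Q=R+|\nabla f|^2-f$. On a limit soliton, $Q$ is the constant $R(z_\infty)-f_\infty(z_\infty)$, which is bounded independently of the limit. So \eqref{bounds} holds on each fixed sublevel set for large $s$, with a constant independent of the level. A diagonal choice of $\ell$ proves the first assertion.

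The second assertion needs several lemmas. Call $(x,s)$ \emph{regular} if $|\Rm|\le\Lambda+1$ on $B_{\tg_\sigma}(x,1)$ at every time $\sigma\in[s-1,s+1]$. Put
\[\delta(s)^2=W(s+1)-W(s-1).\]
The following lemma is proved in Appendix~\ref{point}.

\begin{lemma}\label{pointwise}
Given $\theta\in(0,1)$, $\epsilon>0$ and $k\ge0$, there is $C$ such that at all regular points
\[|\nabla f|\le Ce^{\epsilon f},\qquad|\nabla^kE|\le C\delta(s)^\theta e^{f/2}.\]
\end{lemma}

Consider the complete Ricci flows on $(-\infty,0)$ that are $\kappa$-noncollapsed at all scales and satisfy $|\Rm|\le\Lambda/|t|$. Let $\mathcal C$ be the class of their pointed time $-1$ slices. It is compact in the smooth pointed topology by Hamilton's compactness theorem. It contains every limit soliton in (S), with any base point. Call $(x,s)$ \emph{$\eta$-good} if, for some $(X,h,o)\in\mathcal C$, there is an open embedding $\psi:B_h(o,1/\eta)\to N$ with $\psi(o)=x$ and $\|\psi^*\tg_s-h\|_{C^{\lfloor1/\eta\rfloor}}<\eta$.

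\begin{lemma}\label{forward}
For each $L$ there is $\eta_L>0$ with the following property. If $(x,s)$ is $\eta$-good, $\eta\le\eta_L$ and $s\ge0$, then $|\Rm|\le\Lambda+1$ on $B_{\tg_\sigma}(x,1)$ for all $\sigma\in[s,s+L+1]$.
\end{lemma}
\begin{proof}
Take counterexamples $(x_j,s_j)$ with $\eta_j\to0$. Rescale $g_t$ parabolically so that $s_j$ and $T$ correspond to the times $-1$ and $0$. The slices at time $-1$, pointed at $x_j$, subconverge to $h(-1)$ for a flow $h(t)$ as in the definition of $\mathcal C$.

By pseudolocality (\cite[Theorem 10.3]{P}, in the form of \cite{Lu}), a curvature bound and a lower volume bound on an initial ball give a curvature bound on a smaller ball for a definite time. So the curvatures are at most $C$ on $B(x_j,\varrho_j)\times[-1,-1+\tau]$, where $\varrho_j\to\infty$ and $C,\tau>0$ depend only on $n,\Lambda,\kappa$. By Shi's estimates with initial derivative bounds \cite[Chapter 3]{MT}, the flows subconverge smoothly on this closed time interval. The limit is complete with bounded curvature, so it equals $h(t)$ by the uniqueness theorem of \cite{CZ}.

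After rescaling, $h(-1+\tau)$ again belongs to $\mathcal C$. Repeating the argument finitely many times gives convergence to $h(t)$ on $[-1,-e^{-L-1}]$. As $|t||\Rm(h(t))|\le\Lambda$, this is a contradiction.
\end{proof}

\begin{lemma}\label{distance}
For each $L$ there is $C_L$ such that the following holds for large $s$ and all $\varrho\geq0$. Suppose that $|\Rm|\le\Lambda+1$ on $B_{\tg_\sigma}(y,1)$ whenever $d_s(y)\le\varrho$ and $\sigma\in[s,s+L]$. Then
\[d_s(x)\ge\varrho\quad\Longrightarrow\quad d_{s+L}(x)\ge e^{L/2}\varrho-C_L .\]
\end{lemma}
\begin{proof}
A $\tg_{s+L}$-minimizing geodesic from $z_s$ to $x$ contains a point $y$ with $d_s(y)=\varrho$. Perelman's distance estimate \cite[Lemma 8.3(b)]{P} needs curvature bounds only near the two end points. For $d=\dist_{\tg_\sigma}(z_s,y)$ it gives $\partial_\sigma d\ge d/2-C$. Hence $\dist_{\tg_{s+L}}(z_s,x)\ge e^{L/2}(\varrho-2C)$.

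By \eqref{evol} and the first part of Proposition~\ref{level}, $\partial_\sigma f\le f+C$ on sublevel sets whose level tends to infinity. So $f_{s+L}(z_s)$ is bounded in terms of $L$ for large $s$, and by \eqref{gauss} so is $d_{s+L}(z_s)$.
\end{proof}

Assume (W) from now on. Fix $\theta\in(\frac2{1+a},1)$ and put $b=\theta(1+a)/2-1$. Then $0<b<\theta a/2$ and $\theta a>1$. Both $\delta(s)^2$ and $\int_s^\infty\delta^2$ are $O(s^{-a})$. Using H\"older's inequality on dyadic intervals, we obtain
\begin{equation}\label{sum}
\delta(s)^\theta\le Cs^{-\theta a/2},\qquad\int_s^\infty\delta^\theta d\sigma\le Cs^{-b}.
\end{equation}

\begin{lemma}\label{log}
For every $\Gamma$ and all sufficiently large $s$, each $(x,s)$ with $d_s(x)\le\Gamma\sqrt{\log s}$ is regular.
\end{lemma}
\begin{proof}
Let $\Lambda_1\ge1$ bound $|\Hess f|$ at regular points with $|E|\le1$. Put $\lambda=5\Lambda_1$ and $c=\sqrt{b/\lambda}$, and fix $L\ge1$ with $e^{L/2}\ge2\sqrt{11\lambda}$. For $\eta\le\eta_L$ let
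\[\varrho_\eta(s)=\sup\{\varrho:\ (x,\sigma)\text{ is $\eta$-good whenever }\sigma\ge s,\ d_\sigma(x)\le\varrho\}.\]
By (S), $\varrho_\eta(s)\to\infty$; the value $\infty$ is allowed. We claim that for large $s$, depending on $\eta$,
\begin{equation}\label{double}
\varrho_\eta(s+L)\ge2\min\{\varrho_\eta(s),c\sqrt{\log s}\}.
\end{equation}
Let $\varrho$ be smaller than this minimum and at least half of it, so that $\varrho$ is large.

\emph{Extension.} Let $\sigma\ge s+L$ and $f_\sigma(x)\le\lambda\varrho^2$. By \eqref{gauss}, $d_\sigma(x)<\sqrt{11\lambda}\,\varrho$. Lemmas~\ref{forward} and~\ref{distance}, applied at time $\sigma-L$, show that $d_{\sigma-L}(x)<\varrho$. So $(x,\sigma)$ is regular by Lemma~\ref{forward}. Lemma~\ref{pointwise} gives
\begin{equation}\label{small}
|\nabla^kE|\le C_k\delta(\sigma)^\theta s^{b/2}\qquad\text{on }\{f_\sigma\le\lambda\varrho^2\},\quad\sigma\ge s+L .
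\end{equation}
By \eqref{sum}, the right side tends to $0$ as $s\to\infty$, uniformly in $\sigma$. Its integral over $\sigma\ge s$ is $O(s^{-b/2})$.

\emph{Improvement.} Fix $\sigma_0\ge s+L$ and let $U=\{d_{\sigma_0}<3\varrho\}$. Along a minimizing geodesic from the critical point $z_{\sigma_0}$, we have $|\Hess f|\le\Lambda_1$ as long as $f\le\lambda\varrho^2$. By continuity,
\[f_{\sigma_0}\le C+\tfrac92\Lambda_1\varrho^2<\lambda\varrho^2-1\qquad\text{on }U.\]
Let $\psi_\sigma$ be the flow of $-\nabla f_\sigma$ with $\psi_{\sigma_0}=\mathrm{id}$. By \eqref{evol},
\begin{equation}\label{gauge}
\partial_\sigma\psi_\sigma^*\tg_\sigma=-2\psi_\sigma^*E,\qquad\partial_\sigma\psi_\sigma^*f_\sigma=-\psi_\sigma^*\tr E .
\end{equation}
The second equation and \eqref{small} show that $\psi_\sigma(U)\subset\{f_\sigma\le\lambda\varrho^2\}$ for all $\sigma\ge\sigma_0$. The first then shows that $\psi_\sigma^*\tg_\sigma-\tg_{\sigma_0}$ is $O(s^{-b/2})$ in each $C^k(U)$, uniformly in $\sigma$.

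Let $d_{\sigma_0}(x)\le2\varrho$. As $\sigma\to\infty$, the point $\psi_\sigma(x)$ stays at bounded distance from $z_\sigma$. By (S), $(\psi_\sigma(x),\sigma)$ is eventually $\eta/2$-good. Since $\varrho>10/\eta$, the corresponding embedding has image in $\psi_\sigma(U)$. Composing it with $\psi_\sigma^{-1}$ shows that $(x,\sigma_0)$ is $\eta$-good if $s$ is large. This proves \eqref{double}.

Iterating \eqref{double} gives $\varrho_\eta(s)\ge c\sqrt{\log s}$ for large $s$. Note that $c$ does not depend on $\eta$. Given $\Gamma$, choose $L'\ge1$ with $ce^{L'/2}\ge4\Gamma$, and take $\eta\le\min\{\eta_L,\eta_{L'}\}$. Apply Lemmas~\ref{forward} and~\ref{distance} at time $s-L'$, with radius $\frac c2\sqrt{\log s}$. They show that every $x$ with $d_s(x)\le\Gamma\sqrt{\log s}$ is $\eta$-good at time $s-L'$. Hence $(x,s)$ is regular.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{level}]
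Choose $1<\gamma<\gamma'<\theta a$ and put $\beta=(\theta a-\gamma')/2$. By \eqref{gauss} and Lemma~\ref{log}, all points of $\Omega_s=\{f_s\le\gamma'\log s\}$ are regular for large $s$. With $\ell=\gamma\log s$, Lemma~\ref{pointwise} gives $\omega\le C\delta^\theta$, which is integrable and tends to $0$. It also gives
\[|\nabla^kE|\le C_ks^{-\beta},\qquad|\nabla f|^2\le Cs^{\beta/2}\qquad\text{on }\Omega_s .\]
It remains to bound $Q$. From \eqref{evol}, the variation formula for $R$, and the Bianchi identity in the form $\nabla Q=2(E(\nabla f)-\dv E+\nabla\tr E)$, we get
\[\partial_sQ=2\Delta\tr E-2\dv\dv E+2\langle E,\Ric\rangle+\tr E+4E(\nabla f,\nabla f)-2(\dv E)(\nabla f).\]
So $|\partial_sQ|\le Cs^{-\beta/2}$ on $\Omega_s$.

Let $f_s(x)\le\gamma\log s$ and $k=\lceil\log\log s\rceil$. Since $\partial_\sigma f\ge-|\tr E|$, a continuity argument backward in time gives $x\in\Omega_\sigma$ for all $\sigma\in[s-k,s]$. Hence $|Q(x,s)-Q(x,s-k)|\le1$ for large $s$. By \eqref{gauss}, $d_s(x)\le\Gamma\sqrt{\log s}$ for a fixed $\Gamma$. By Lemma~\ref{log} we may apply Lemma~\ref{distance} at time $\sigma-1$, with $L=1$ and $\varrho=\min\{d_{\sigma-1}(x),2\Gamma\sqrt{\log s}\}$. Successively for $\sigma=s,s-1,\dots,s-k+1$, this gives
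\[d_{\sigma-1}(x)\le e^{-1/2}(d_\sigma(x)+C_1)\le\Gamma\sqrt{\log s}.\]
Therefore $d_{s-k}(x)\le C$, and $|Q(x,s-k)|\le C$ by (S).
\end{proof}

\appendix

\section{Decay of the entropy}\label{decay}
By \cite[Section 2]{B2}, every sequence of blow-ups of a closed background subconverges to a tangent flow. This is a shrinking soliton with a singular set of codimension at least four, and the metrics and potentials converge smoothly on its regular part. Together with \eqref{gauss}, whose proof did not use (S), this shows that (S) holds when all tangent flows are smooth with a common curvature bound. That is the case for type I flows; see also \cite{MM}.

\begin{proof}[Proof of Corollary~\ref{cor}]
For $n\le3$ the tangent flows are smooth. By the classification of shrinking solitons in these dimensions (see \cite{CCZ}), they are among those listed. So it suffices to check (S) and (W) in three cases.

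\emph{Cylinders and their quotients.} Fang and Li prove that the tangent flow is unique and that, for every $\beta\in(0,3/4)$ and large $s$,
\[W_\infty-W(s)\le C\bigl(W(s+\log2)-W(s-\log2)\bigr)^\beta .\]
These are Theorems 1.1 and 1.3 of \cite{FL}, together with their extension to quotients in the same paper. Uniqueness gives (S). Take $\beta=2/3$ and $w_k=W_\infty-W(2k\log2)$. Then $w_{k+1}^{3/2}\le C(w_k-w_{k+1})$. Distinguishing the cases $w_k\le2w_{k+1}$ and $w_k>2w_{k+1}$, we get $w_{k+1}^{-1/2}-w_k^{-1/2}\ge c>0$ as long as $w_{k+1}>0$. So (W) holds with $a=2$.

\emph{Compact solitons.} The tangent flow $(\bar g,\bar f)$ is unique \cite[Theorem 1.2]{CMZ}, so (S) holds and $\tg_s\to\bar g$ modulo diffeomorphisms. Let $\boldsymbol\mu$ be Perelman's functional at scale $1$. By \cite[Lemma 3.1]{SW}, $|\boldsymbol\mu(g)-\boldsymbol\mu(\bar g)|^\beta\le C\|\nabla\boldsymbol\mu(g)\|_{L^2}$ near $\bar g$, for some $\beta\in(1/2,1)$. By Perelman's monotonicity formula, $w=\boldsymbol\mu(\bar g)-\boldsymbol\mu(\tg_s)\ge0$ satisfies $w'\le-cw^{2\beta}$. Now $W(s)\ge\boldsymbol\mu(\tg_s)$, and $W_\infty=\boldsymbol\mu(\bar g)$ because the soliton potential is a minimizer. So (W) holds with $a=1/(2\beta-1)>1$.

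\emph{Euclidean space.} The Nash entropy of $\rho$ tends to $0$. By $\eps$-regularity \cite[Theorem 10.2]{B1}, the curvature of $g_t$ is uniformly bounded on backward parabolic neighborhoods of $(x_i,t_i)$ of a fixed size. So all tangent flows are Euclidean, and (S) holds.

Write the kernel based at $(x_i,t_i)$, at time $t_i-\tau$, as $(4\pi\tau)^{-n/2}u$, with $\tau$ small. Comparison with the reduced distance \cite[Corollary 9.5]{P} gives $u\ge u_0$. Here
\[u_0=\exp\bigl(-(1+C\tau)\dist^2_{g_{t_i}}(x_i,\cdot)/4\tau-C\tau\bigr)\]
on a ball of fixed radius, and $u_0=0$ elsewhere. With respect to $(4\pi\tau)^{-n/2}d\mathrm{vol}_{g_{t_i-\tau}}$ we have $\int u=1$, $\int u_0=1+O(\tau)$ and $-\int u_0\log u_0=\frac n2+O(\tau)$. Since $u\le C$, we have $-u\log u\ge-u_0\log u_0-C(u-u_0)$. So the Nash entropy $\mathcal N(\tau)=-\int u\log u-\frac n2$ is at least $-C\tau$.

Now $\mathcal N(\tau)$ is the mean over $(0,\tau)$ of Perelman's entropy, which is nonpositive and nonincreasing in $\tau$. Hence the entropy at scale $\tau$ is at least $2\mathcal N(2\tau)\ge-C\tau$. Letting $i\to\infty$ gives $-Ce^{-s}\le W(s)\le0$, and so (W) holds.
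\end{proof}

\section{Proof of Lemma~\ref{pointwise}}\label{point}
Let $(x,s)$ be regular. By noncollapsing and Shi's estimates, there is a coordinate cylinder of definite size about $(x,s)$ on which $\tg$, its inverse and all their space-time derivatives are bounded. The function $u=e^{-f}$ is bounded by \eqref{gauss} and solves $\partial_su+\Delta u=(R-\frac n2)u$. So all its derivatives are bounded on a smaller cylinder.

Let $(y,\sigma)$ lie in a still smaller fixed cylinder, and let $\varrho$ be small. The parabolic Harnack inequality gives $u\le Cu(y,\sigma)$ on $B(y,\varrho)\times[\sigma+\varrho^2,\sigma+2\varrho^2]$. On this set, the Taylor polynomial of $u$ at $(y,\sigma)$ of degree $l-1$ is therefore bounded by $C_l(u(y,\sigma)+\varrho^l)$. Rescaling parabolically and using the equivalence of norms on polynomials, we get
\[\varrho^{k+2i}|\partial_y^k\partial_s^iu|\le C_l(u+\varrho^l)\quad\text{at }(y,\sigma),\qquad k+i<l .\]
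With $\varrho=cu^{1/l}$ this gives $|\partial_y^k\partial_s^iu|\le C_lu^{1-(k+2i)/l}$. Since $l$ is arbitrary, each derivative of $f$ of positive order is at most $Ce^{\epsilon f}$, for any given $\epsilon>0$. The same then holds for $E$ and its derivatives.

On the space-time coordinate ball of radius $\varrho=ce^{-\epsilon f(x,s)}$ about $(x,s)$, $f$ differs from $f(x,s)$ by at most $1$. By \eqref{entropy}, the $L^2$ norm of $E$ on this ball is at most $C\delta(s)e^{f(x,s)/2}$. Rescale the ball to unit size, and apply the interpolation inequality $\|\cdot\|_{C^k}\le C\|\cdot\|_{L^2}^\theta\|\cdot\|_{C^l}^{1-\theta}$, valid for large $l$, to the components of $E$. At $(x,s)$ we obtain
\[|\nabla^kE|\le C\varrho^{-k-(n+1)/2}\,\delta(s)^\theta e^{\theta f/2}e^{\epsilon f}.\]
As $\theta<1$ and $f\ge-C$, this is at most $C\delta(s)^\theta e^{f/2}$ if $\epsilon$ is small. \qed

\section{Convergence of submanifolds}\label{conv}
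Let the background be a soliton, or be closed and satisfy (S), and let it converge along $s_j\to\infty$. Each set $\{f_{s_j}\le r\}$ eventually lies in the image under $\Psi_j$ of a fixed compact set. This follows from \eqref{gauss} in the closed case, and from the properness of $\bar f$ \cite{CaZ} in the soliton case.

Extend $\Psi_j$ to $\Psi_{j,\sigma}$, $|\sigma-s_j|\le1$, by the flow of $-\nabla f$. By \eqref{gauge}, $\Psi_{j,\sigma}^*(\tg_\sigma,f_\sigma)\to(g_\infty,f_\infty)$ in $C^\infty_{\rm loc}$, uniformly in $\sigma$. Let $V_{j,\sigma}$ be the varifold of $\Psi_{j,\sigma}^{-1}\circ\tF_\sigma$, and let $\mu_{j,\sigma}$ be its area measure. If $\chi$ is transported from $N_\infty$ by $\Psi_{j,\sigma}$, then the term $\partial_s\chi-\langle\nabla\chi,\nabla f\rangle$ in \eqref{weighted} is its time derivative on $N_\infty$.

We also use Euclidean theorems in the following way. A compact domain of $N_\infty$ lies in a closed Riemannian manifold, which has a free isometric embedding in a Euclidean space by Nash's theorem. By \cite{G}, metrics that are close in $C^3$ are induced by embeddings that are close in $C^2$. So on this domain the metrics $\Psi_{j,\sigma}^*\tg_\sigma$ have isometric embeddings converging in $C^2$. Under them, the Euclidean mean curvature of $M$ is at most $|H|+C\le|\phi|+C'$.

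\begin{lemma}\label{slice}
Let $|\sigma_j-s_j|\le1$ and $c_j>0$. Suppose that $v(r,\sigma_j)=O(c_j)$ and $\int_{\{f\le r\}}|\phi|^2d\mu_{\sigma_j}=o(c_j)$ for every $r$. Then $c_j^{-1}V_{j,\sigma_j}$ subconverges to a weak self-shrinker, which is integral if all $c_j=1$.
\end{lemma}
\begin{proof}
The masses are locally bounded, so a subsequence converges. For a compactly supported field $X$,
\[\int\dv_MX=\int\langle X,\nabla f^\perp\rangle-\int\langle X,\phi\rangle,\]
and the last term is $o(c_j)$ by the Cauchy--Schwarz inequality. If $c_j=1$, the Euclidean first variations are locally bounded, so the limit is integral by Allard's compactness theorem \cite[6.4]{A}.
\end{proof}

The next lemma is a version of Brakke's clearing out lemma.

\begin{lemma}\label{clear}
If $\sup_{\sigma\in[s_j-1,s_j]}\mu_{j,\sigma}(B(x,2\varrho))\to0$ for a ball in $N_\infty$, then the image of $\hat F_j$ misses $B(x,\varrho)$ for large $j$.
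\end{lemma}
\begin{proof}
We use De Giorgi's iteration. Let $B_k=B(x,(1+2^{-k})\varrho)$, $I_k=[s_j-\frac12(1+2^{-k}),s_j]$ and $b_k=\int_{I_k}\mu_{j,\sigma}(B_k)\,d\sigma$. Formula \eqref{weighted}, with $\chi$ the square of a space-time cutoff, gives
\[\sup_{\sigma\in I_{k+1}}\mu_{j,\sigma}(B_{k+1})+\int_{I_{k+1}}\int_{B_{k+1}}|\phi|^2d\mu_{j,\sigma}\,d\sigma\le C4^kb_k .\]
The Michael--Simon inequality \cite{MS}, which for $m=1$ is a bound for the supremum, gives
\[\mu_{j,\sigma}(B_{k+2})\le C\mu_{j,\sigma}(B_{k+1})^{1/m}\int_{B_{k+1}}(2^k+|\phi|)\,d\mu_{j,\sigma}.\]
Hence $b_{k+2}\le C(4^kb_k)^{1+1/m}$, with $C$ independent of $j$ and $k$. For large $j$, $b_0$ is so small that $b_{2k}\to0$. Then the flow misses $B(x,\varrho)$ at almost every time in $[s_j-\frac12,s_j]$, and by continuity also at $s_j$.
\end{proof}

Smooth convergence of pointed immersions means $C^\infty_{\rm loc}$ convergence after composition with pointed open embeddings of an exhaustion of the limit manifold, as in \cite[Definition C.7]{Y}.

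\begin{lemma}\label{smooth}
Assume {\rm(A)}. Then each $|\nabla^kA|$ is bounded on each $\{f\le r\}$ as $s\to\infty$. If $f_{s_j}(\tF_{s_j}(p_j))$ is bounded, then $\hat F_j$, pointed at $p_j$, subconverges smoothly to a complete immersion. The limit is proper if $v(r,s_j)$ is bounded for every $r$.
\end{lemma}
\begin{proof}
Put $w_k=|\nabla^kA|^2$, and suppose that $w_0,\dots,w_{k-1}$ are bounded on $\{f\le r+1\}$. The evolution equations in \cite[Proposition A.19]{Y} hold along any Ricci flow. On this set they give
\[(\partial_s-\Delta_M)w_i\le-w_{i+1}+C(1+w_i),\qquad i=k-1,\ k .\]
Let $\xi$ be a cutoff function of $f$, equal to $1$ on $\{f\le r\}$ and to $0$ near $\{f\ge r+1\}$. Both $|\nabla\xi|$ and $|(\partial_s-\Delta_M)\xi|$ are bounded, so $(\partial_s-\Delta_M)(\xi^2w_k)\le C_1(1+w_k)$. Thus $P=\xi^2w_k+(C_1+1)w_{k-1}$ satisfies $(\partial_s-\Delta_M)P\le-P+C$, and it is bounded on $\{f=r+1\}$. The maximum principle bounds $P$, which completes the induction.

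Each intrinsic ball of fixed radius about $p_j$ lies in a fixed sublevel set for large $j$. There the immersions are locally graphs of definite size with all derivatives bounded. The Cheeger--Gromov compactness theorem, with bounds depending on the radius, gives a complete limit manifold. The Arzel\`a--Ascoli theorem gives the limit immersion.

Under the last assumption, the preimage of each compact set has finite area, and unit balls centered in it have area bounded below. So it is bounded, and hence compact.
\end{proof}

\begin{proposition}\label{compact}
If \eqref{finite} holds for every $r$, then conclusions {\rm(1)} and {\rm(3)} of Theorem~\ref{main} hold along a subsequence.
\end{proposition}
\begin{proof}
By a diagonal argument there are $\sigma_j\in[s_j,s_j+1]$ with $\int_{\{f\le r\}}|\phi|^2d\mu_{\sigma_j}\to0$ for every $r$. By Lemma~\ref{slice}, we may assume that $V_{j,\sigma_j}$ converges to an integral weak self-shrinker $V$. Let $\chi\in C_c^\infty(N_\infty)$. By \eqref{weighted}, for some $r$, the oscillation of $\int\chi e^{-f}d\mu_{j,\sigma}$ over $|\sigma-s_j|\le1$ is at most
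\[C\int_{s_j-1}^{s_j+1}\int_{\{f\le r\}}\bigl(|\phi|+|\phi|^2+|E|\bigr)d\mu_\sigma\,d\sigma\longrightarrow0 .\]
So $\mu_{j,\sigma}\to\|V\|$ uniformly in $\sigma$, and in particular $\|V_j\|\to\|V\|$. Every point of the support of $\|V\|$ is therefore a limit of points in the images of $\hat F_j$. By Lemma~\ref{clear}, these images accumulate nowhere else. This proves (1).

Assume (A). By Lemma~\ref{smooth} and the evolution equations, $|\phi|^2$ and $f_s\circ\tF_s$ have bounded space and time derivatives on each sublevel set, and the induced metric changes at a bounded rate. Suppose $|\phi|\ge\epsilon$ at points of $\{f\le r\}$ at arbitrarily late times. Then $|\phi|\ge\epsilon/2$ on infinitely many disjoint space-time subsets of $\{f\le r+1\}$ of definite measure, contrary to \eqref{finite}. So $\phi\to0$ uniformly on each sublevel set, and the limit in Lemma~\ref{smooth} is a complete proper self-shrinker. This proves (3).
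\end{proof}

\end{document}
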